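\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rema}{Remark}

\def\RR{{\mathbb R}} \def\PP{{\mathbb P}}
\def\La{\Lambda} \def\la{\lambda}
\def\cK{{\cal K}} \def\cN{{\cal N}} \def\cU{{\cal U}} \def\cV{{\cal V}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}

\title{Every robustly transitive singular set is singular dominated and volume hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Da Luz proved that robustly chain transitive sets with singularities are singular volume partially hyperbolic, for an open and dense subset of the vector fields concerned. We study robustly transitive sets with no generic assumption and no assumption on the singularities, which may be non-hyperbolic or non-isolated.

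We prove that every such set is singular volume partially hyperbolic over its lift to the projective bundle. It also has a singular dominated splitting, and one bundle of this splitting carries all the singularities. The volume hyperbolicity holds over the extended maximal invariant set as well, with a global reparametrization, except possibly in one explicit non-generic configuration.
\end{abstract}

\section{Introduction}
\subsection{General setting and earlier work}

A dynamical property that survives all $C^1$-small perturbations usually forces some structure on the derivative. After work of Ma\~n\'e \cite{Ma} and of D\'iaz, Pujals and Ures \cite{DPU}, it was shown in \cite{BDP} that \emph{every} robustly transitive set of a diffeomorphism has a dominated splitting whose extremal bundles contract and expand volume. For flows without singularities the structure lives on the linear Poincar\'e flow \cite{V,BGV}.

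For sets with singularities the picture is complete in dimension three \cite{MPP}. In higher dimension, results valid without genericity need a further hypothesis. Li, Gan and Wen \cite{LGW} and Zhu, Gan and Wen \cite{ZGW} assume that all nearby periodic orbits have the same index. Wen and Yang \cite{WY} assume that the vector field is far from homoclinic tangencies, and prove that the singularities are then hyperbolic and have the same index.

The closest general result is that of da Luz \cite{dL}, which uses the reparametrizations of \cite{BdL}: robustly chain transitive sets are singular volume partially hyperbolic. Its main statement is phrased for an open set of vector fields. However, the structure is defined there for hyperbolic singularities, and the proof gives it on an open and dense subset. Crovisier, da Luz, Yang and Zhang \cite{CLYZ} later introduced singular domination and proved that it is robust.

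The remaining vector fields cannot be reached by a plain limit argument. Singularities may degenerate in the limit, and the finest splitting of the limit may be coarser than those of the approximating fields. They are the subject of this paper.

\subsection{The hyperbolic structures}

Let $M$ be a closed Riemannian manifold of dimension $d\ge3$ and $U\subset M$ a compact set. For a $C^1$ vector field $Y$, let $\La(Y)$ be its maximal invariant set in $U$. We say that $X$ is \emph{robustly transitive} (resp.\ \emph{robustly chain transitive}) in $U$ if, for all $Y$ in a $C^1$ neighborhood $\cU$ of $X$, the set $\La(Y)$ lies in the interior of $U$ and is transitive (resp.\ chain transitive). Transitive means equal to the $\omega$-limit set of one of its points. We write $\La=\La(X)$ and call it \emph{singular} if it contains both a singularity and a regular point.

The derivative of the flow $\phi^t$ acts on the projective bundle $\PP M$. It also acts on the bundle $\cN$ whose fiber at a line $L\subset T_xM$ is $T_xM/L$. This last action is the \emph{extended linear Poincar\'e flow} $\psi^t$ of \cite{LGW}. The \emph{lift} of $\La$ is
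$$\La_\PP=\overline{\{\RR X(x):x\in\La\setminus\Sing(X)\}},$$
and periodic orbits are lifted in the same way. For an invariant set $\cK\subset\PP M$, let $I(\cK)\subset\{1,\dots,d-2\}$ be the set of indices of the dominated splittings of $\psi^t$ over $\cK$. The index is the dimension of the first bundle. Put $I=I(\La_\PP)$.

A \emph{weight} is a smooth function $\theta\colon M\to[0,1]$. It defines a cocycle by
$$h^t_\theta(\RR X(x))=\frac{\|X(\phi^tx)\|^{\theta(\phi^tx)}}{\|X(x)\|^{\theta(x)}},\qquad
h^t_\theta(\RR u)=\Big(\frac{\|D\phi^tu\|}{\|u\|}\Big)^{\theta(\sigma)},$$
for a regular point $x$ and for a nonzero vector $u$ at a singularity $\sigma$. It is continuous on the set of these lines, because $|\theta(\phi^tx)-\theta(x)|\le C_t\|X(x)\|$. If the singularities are hyperbolic and $\theta$ equals $0$ or $1$ near each of them, this is a reparametrization as in \cite{BdL,dL}.

\begin{defi}
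An invariant bundle $E$ over $\cK$ \emph{contracts volume with weight $\theta$} if there are $C,\eta>0$ such that
$$h^t_\theta(L)\,|\det\psi^t|_{E_L}|\le Ce^{-\eta t}\qquad(L\in\cK,\ t\ge0).$$
It \emph{expands volume} if this holds for $-X$. We say that $X$ is \emph{singular volume partially hyperbolic over $\cK$} if $I(\cK)\neq\emptyset$, the first bundle of the finest dominated splitting contracts volume with some weight, and the last one expands volume with some weight.
\end{defi}

At a singularity $\sigma\in\La$, let $\la_1\le\dots\le\la_d$ be the real parts of the eigenvalues of $DX(\sigma)$. There is a \emph{gap at $i$} if $\la_i<\la_{i+1}$. The tangent space then splits as $E^{\le i}\oplus E^{>i}$. If moreover $\la_i<0$, there is a strong stable manifold $W^{\le i}(\sigma)$ tangent to $E^{\le i}$. If $\la_{i+1}>0$, there is a strong unstable manifold $W^{>i}(\sigma)$ tangent to $E^{>i}$. Such a manifold \emph{escapes} if it meets $\La$ only at $\sigma$. Put
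\begin{align*}
a(\sigma)&=\min\{i: W^{\le i}(\sigma)\text{ exists and does not escape}\},\\
b(\sigma)&=\max\{i: W^{>i}(\sigma)\text{ exists and does not escape}\}.
\end{align*}
Under our hypotheses these numbers exist (Lemma \ref{l.exist}), and
\begin{equation}\label{e.ab}
1\le a(\sigma)\le\#\{i:\la_i<0\}\le\#\{i:\la_i\le0\}\le b(\sigma)\le d-1 .
\end{equation}
Let $a=\min_\sigma a(\sigma)$ and $b=\max_\sigma b(\sigma)$. The \emph{center space} $E^c_\sigma$ is the sum of the Lyapunov spaces with exponents in $[\la_{a(\sigma)},\la_{b(\sigma)+1}]$. The \emph{extended maximal invariant set} of \cite{BdL,dL} is
$$B=\La_\PP\cup\bigcup_{\sigma\in\La\cap\Sing(X)}\PP E^c_\sigma .$$

\begin{defi}[\cite{CLYZ}]
An index $n\in I$ is \emph{singular dominated} if each singularity $\sigma\in\La$ has one of two types. In \emph{type $s$}, $W^{\le n}(\sigma)$ exists and escapes. In \emph{type $u$}, $W^{>n+1}(\sigma)$ exists and escapes.
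\end{defi}

\subsection{Robustly transitive singular sets}

The first theorem is the analogue of the volume hyperbolicity theorem of \cite{BDP}. It applies to every robustly transitive singular set.

\begin{theo}\label{t.1}
Let $X$ be robustly chain transitive in $U$, with $\La$ singular and transitive. Then $X$ is singular volume partially hyperbolic over $\La_\PP$.
\end{theo}

Transitivity is required of $X$ only. It holds on a residual subset of $\cU$, by Theorem \ref{t.generic} below. The next theorem provides a splitting that is robust, by \cite{CLYZ}.

\begin{theo}\label{t.2}
Let $X$ be robustly transitive in $U$, with $\La$ singular. Then
$$J=I\setminus[a,b-1]$$
is not empty. It equals $I(B)$, and it is the set of singular dominated indices. For each $n\in J$ all the singularities have the same type: $s$ if $n<a$, and $u$ if $n\ge b$.
\end{theo}

Let $n^-<a$ and $n^+\ge b$ be the two consecutive elements of $J\cup\{0,d-1\}$ that surround $[a,b-1]$. They delimit one bundle $\cN^c$ of the finest splitting over $B$. We say that $\cN^c$ \emph{carries the singularities}. Since $\dim\cN^c=n^+-n^-$, we get the following.

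\begin{coro}
In this setting $b-a\le\dim\cN^c-1\le d-3$. So each singularity has at most $d-3$ eigenvalues on the imaginary axis, and the indices of two hyperbolic ones differ by at most $d-3$. If $\dim\cN^c=1$, all the singularities are hyperbolic and have the same index.
\end{coro}

\begin{defi}
$X$ has a \emph{recurrent separatrix} if there are $i\in I$, a singularity $\sigma\in\La$ and $y\in\La\setminus\{\sigma\}$ such that one of the following holds:
\begin{itemize}
\item $\la_{i+1}(\sigma)<0$, $y\in W^{\le i}(\sigma)$ and $y\in\alpha(y)$;
\item $\la_{i+1}(\sigma)>0$, $y\in W^{>i+1}(\sigma)$ and $y\in\omega(y)$.
\end{itemize}
\end{defi}

This concerns only proper strong submanifolds of the stable or unstable manifold, at a dominated index. It forces $I\ne J$, which is not generic (see the last remark of the paper).

\begin{theo}\label{t.3}
Let $X$ be robustly transitive in $U$, with $\La$ singular, and consider the finest dominated splitting over $B$.
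\begin{enumerate}
\item If the first (resp.\ last) bundle is not $\cN^c$, it contracts (resp.\ expands) volume with weight $0$.
\item If it is $\cN^c$ and $X$ has no recurrent separatrix, it contracts (resp.\ expands) volume with weight $1$.
\end{enumerate}
In particular, if $X$ has no recurrent separatrix, it is singular volume partially hyperbolic over $B$.
\end{theo}

So at least one extremal bundle needs no reparametrization, and the weights never have to vary from one singularity to another.

The ideal statement would be volume hyperbolicity over $B$ for every robustly chain transitive set. We fall short of it in two ways. We do not prove item 2 of Theorem \ref{t.3} when there is a recurrent separatrix. For sets that are only robustly chain transitive, we prove Theorem \ref{t.1} alone, and only when $\La$ itself is transitive.

The general plan is that of \cite{BDP} and \cite{dL}. The use of heteroclinic cycles to mix periodic data comes from \cite{ABCDW}. Lines joining a strong stable to an unstable direction are used as an obstruction to domination in \cite{LGW,CLYZ}. Lemma \ref{l.isolated} adapts the idea, from \cite{ZGW}, of contradicting transitivity with an orbit joining two singularities. The main new point is to realize all the obstructions in a single perturbation of an arbitrary vector field. Lemma \ref{l.isolated} reduces those coming from the singularities to one cycle.

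\section{Definitions and preliminaries}

\subsection{Domination and Lyapunov exponents}

We use standard facts on dominated splittings \cite[Appendix B]{BDV}. A splitting is determined by its index, so $I(\cK\cup\cK')=I(\cK)\cap I(\cK')$ for compact invariant sets. Splittings with uniform constants pass to Hausdorff limits, also along converging vector fields.

For an invariant probability $\nu$ of a field $Y$, let $S_k(\nu)$ be the sum of the $k$ smallest integrated Lyapunov exponents of the tangent flow. One has
$$S_k(\nu)=\sup_{t>0}\frac1t\int\log\|(\wedge^kD\phi^t)^{-1}\|^{-1}d\nu ,$$
so $S_k$ is lower semicontinuous in $(Y,\nu)$. As $S_k/k$ is nondecreasing in $k$,
\begin{equation}\label{e.mono}
S_k(\nu)<0\ \Longrightarrow\ S_{k'}(\nu)<0\quad\text{for }1\le k'\le k .
\end{equation}
An ergodic measure is \emph{regular} if it is not carried by a singularity. If $\chi_1\le\dots\le\chi_{d-1}$ are then the exponents of $\psi^t$, we have
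\begin{equation}\label{e.chi}
S_{n+1}=\chi_1+\dots+\chi_n+\min(0,\chi_{n+1}),
\end{equation}
where the last term is omitted for $n=d-1$. In particular $S_{n+1}<0$ implies $\chi_1+\dots+\chi_n<0$.

A \emph{critical element} is a singularity or a periodic orbit. If a hyperbolic critical element $c$ is a proper subset of a compact chain transitive set, then this set meets both $W^s(c)\setminus c$ and $W^u(c)\setminus c$. In particular $c$ is neither a sink nor a source. The set $\La(Y)$ is upper semicontinuous in $Y$.

\subsection{Perturbation theorems}

All perturbations are in the $C^1$ topology and stay in $\cU$. The orbits that we create can always be taken in $U$. To see this, apply the perturbation theorems to $\xi Z$ instead of $Z$, where $\xi\ge0$ equals $1$ near $\La(Z)$ and is positive exactly on the interior of $U$.

\begin{theo}[Closing lemmas \cite{P,Ma,W1}]\label{t.closing}
Let $Z\in\cU$ and let $F\subset\La(Z)$ be compact and invariant, possibly empty.
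\begin{enumerate}
\item If $x\in\La(Z)\setminus F$ is regular and recurrent, there are $Z_m\to Z$, each equal to $Z$ near $F\cup\Sing(Z)$, with hyperbolic periodic orbits $Q_m\subset U$ such that $d(x,Q_m)\to0$.
\item If $\mu$ is a regular ergodic measure on $\La(Z)$ with $\supp\mu\not\subset F$, there are such $Z_m$ and $Q_m$ for which the measures carried by $Q_m$ converge to $\mu$.
\end{enumerate}
\end{theo}

Indeed, the closing perturbations are supported arbitrarily near an arc of the orbit of $x$, or of a $\mu$-typical point. A further perturbation at the same place makes the orbit hyperbolic.

\begin{theo}[Connecting lemma \cite{H,WX,W2}]\label{t.connecting}
Let $z$ be neither singular nor periodic for $Z$, and let $\cV$ be a neighborhood of $Z$. There are $\rho,T>1$, $\delta_0>0$ and a neighborhood $\cV_1$ of $Z$ with the following property. Let $\delta\le\delta_0$, let $\Delta$ be the union of the balls $B(\phi^tz,\delta)$ for $t\in[0,T]$, and let $Z_1\in\cV_1$ be equal to $Z$ on $\Delta$. Suppose that $p,q\notin\Delta$, and that the forward $Z_1$-orbit of $p$ and the backward $Z_1$-orbit of $q$ meet $B(z,\delta/\rho)$. Then for some $Y\in\cV$, equal to $Z_1$ outside $\Delta$, the point $q$ is on the forward orbit of $p$.
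\end{theo}

\begin{theo}[\cite{C}; for flows see also \cite{WY}]\label{t.generic}
For a $C^1$-generic vector field, all critical elements are hyperbolic, and every compact chain transitive set other than a singularity is a Hausdorff limit of periodic orbits.
\end{theo}

For generic $Y\in\cU$, the periodic orbits that approximate $\La(Y)$ lie in $U$, hence in $\La(Y)$. So $\La(Y)$ is transitive.

\begin{theo}[{\cite[Theorem 2 and Section 4]{BB}}]\label{t.BB}
Given $D,K,\varepsilon$ there is $\ell$ with the following property. Take a periodic linear cocycle of dimension $D$ and period at least $\ell$, bounded by $K$ together with its inverse. Let $\chi_1\le\dots\le\chi_D$ be its exponents and $n\le D$. If it has no $\ell$-dominated splitting of index less than $n$, then some $\varepsilon$-perturbation replaces $\chi_1,\dots,\chi_n$ by their mean and leaves the other exponents unchanged.
\end{theo}

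We combine this with Franks' lemma for flows \cite[Theorem A.1]{BGV}. Cut a periodic orbit into time steps of length in $[1,2]$. A small perturbation of the linear Poincar\'e maps of these steps is realized by a small perturbation of the field, which keeps the orbit and is supported arbitrarily near it. The sizes do not depend on the orbit.

\begin{lemm}\label{l.connect}
Let $Z\in\cU$, and let $y,y'\in\La(Z)$ be neither singular nor periodic, with $\alpha(y)$ and $\omega(y')$ critical elements. Assume that $\La(Z)$ contains orbit segments from points arbitrarily near $y$ to points arbitrarily near $y'$. Let $F$ be a compact invariant set containing neither $y$ nor $y'$. Then there is $Y$ arbitrarily close to $Z$ with an orbit in $U$ that contains a backward half-orbit of $y$ and a forward half-orbit of $y'$. Moreover $Y=Z$ near $F\cup\Sing(Z)\cup\alpha(y)\cup\omega(y')$.
\end{lemm}

\begin{proof}
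We may assume that $y$ and $y'$ have different orbits. Take the constants $\rho',T',\cV_1$ of Theorem \ref{t.connecting} at $y'$ for a given neighborhood $\cV$. Then take the constants $\rho,T$ at $y$ for the neighborhood $\cV_1$. Put $p=\phi^{-1}y$ and $q=\phi^{T'+1}y'$.

For small $\delta$ the tubes $\Delta$ at $y$ and $\Delta'$ at $y'$ are disjoint. They stay away from the sets listed in the statement, from the backward orbit of $p$ and from the forward orbit of $q$. Also $\Delta$ avoids the forward orbit of $y'$. Choose a segment from $B(y,\delta/\rho)$ to a point $u\in B(y',\delta/\rho')$. A perturbation $Z_1\in\cV_1$ in $\Delta$ joins $p$ to $u$. A perturbation of $Z_1$ in $\Delta'$ then joins $p$ to $q$.
\end{proof}

Finally we close cycles. Suppose that $Z$ has critical elements $c_i$, $i\in\mathbb Z/r\mathbb Z$, and distinct orbits $\Gamma_i\subset U$ from $c_i$ to $c_{i+1}$. Fix $z_i\in\Gamma_i$ and put $w_{i+1}=\phi^1z_i$. Let $Z_m\to Z$. A sequence of \emph{passages near $c_i$} is a sequence of $Z_m$-orbit segments whose initial points tend to $w_i$, whose final points tend to $z_i$, and which converge to
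$$\phi^{[0,\infty)}(w_i)\cup c_i\cup\phi^{(-\infty,0]}(z_i).$$
If $c_i$ is hyperbolic, the inclination lemma gives passages for $Z$ itself, with lengths tending to infinity.

\begin{lemm}\label{l.cycle}
Given passages near each $c_i$, a perturbation of $Z_m$ whose size tends to $0$ joins them into a periodic orbit in $U$. It is supported near the arcs $\phi^{[0,1]}(z_i)$.
\end{lemm}

\begin{proof}
Fix a small flow box around the middle third of each arc. The passages avoid these boxes for large $m$. In each box we must join two orbits whose distance tends to $0$. As the box is fixed, the $C^1$ cost tends to $0$.
\end{proof}

\section{Analysis of the closed orbits}

\begin{prop}\label{p.core}
Let $X$ be as in Theorem \ref{t.1}. Let $Y_m\to X$ have a common singularity $\sigma\in\La$. Let $K_m\subset U$ be nonempty finite unions of periodic orbits of $Y_m$, whose lifts converge to $\cK$. Let $\nu$ be either $\delta_\sigma$ or a limit of the measures carried by periodic orbits $c_m\subset K_m$. Then $I(\cK)\cap I\neq\emptyset$, and its least element $n$ satisfies $S_{n+1}(\nu)<0$.
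\end{prop}

\begin{proof}
We pass freely to subsequences. Small perturbations make $\sigma$ and the orbits of $K_m$ hyperbolic. If $\nu=\delta_\sigma$, put $c_m=\sigma$.

\emph{Step 1: we may assume that $\cK\supset\La_\PP$.} Let $F\subset\La$ be the limit of the $K_m$. If $F=\La$ there is nothing to do. Otherwise a point $x$ with $\omega(x)=\La$ lies outside $F$. Theorem \ref{t.closing} gives fields $v_k\to0$, vanishing near $F\cup\Sing(X)$, such that $X+v_k$ has a hyperbolic periodic orbit passing within $1/k$ of $x$. For $m=m(k)$ large, $Y_m+v_k$ has the continuation of this orbit, and still has $K_m$. Add the new orbit to $K_m$. The limit of the new sets is invariant and contains $x$, so it is $\La$. The limit of their lifts therefore contains $\La_\PP$. Enlarging $\cK$ is harmless, by \eqref{e.mono}.

\emph{Step 2: one periodic orbit carries all the data.} Fix $m$, and perturb $Y_m$ to a generic field. By Theorem \ref{t.generic}, there is a periodic orbit $Q\ne c_m$ in $U$ whose lift passes within $1/m$ of every point of the lift of $K_m$.

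The dimensions of $W^s(c_m)$, $W^u(c_m)$, $W^s(Q)$ and $W^u(Q)$ add up to at least $2d+1$. So for one of the two pairs $(W^u(c_m),W^s(Q))$ and $(W^u(Q),W^s(c_m))$ the dimensions add up to at least $d+1$. Use Lemma \ref{l.connect} to create an intersection for that pair, and make it transverse. It is now robust. Perturb again to a generic field, and create an intersection for the other pair. We obtain a cycle in $U$ between the continuations of $c_m$ and $Q$.

Apply Lemma \ref{l.cycle}, choosing first a passage near $Q$ and then a much longer passage near $c_m$. All these perturbations are arbitrarily small. We get fields $Z_m\to X$, each with a hyperbolic singularity in $U$, and periodic orbits $\gamma_m\subset U$. Their periods tend to infinity, their measures converge to $\nu$, and their lifts converge to a set $\cK'\supset\cK$.

\emph{Step 3: creating a source.} Let $n'$ be the least element of $I(\cK')\cup\{d-1\}$. Suppose that $S_{n'+1}(\nu)\ge0$. By lower semicontinuity and \eqref{e.chi}, the $n'$ smallest exponents of $\psi^t$ on $\gamma_m$ have sum at least $-o(1)$.

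Fix $\varepsilon>0$, cut $\gamma_m$ into equal time steps of length in $[1,2]$, and take $\ell$ from Theorem \ref{t.BB}. For large $m$ there is no $\ell$-dominated splitting of index less than $n'$ over $\gamma_m$, since it would pass to $\cK'$. So an $\varepsilon$-perturbation of the cocycle has all its exponents at least $-o(1)$. Multiplying each step by $e^\varepsilon$ makes them all positive.

For small $\varepsilon$, Franks' lemma gives $Y\in\cU$ such that $\La(Y)$ contains a periodic source and a singularity. This contradicts chain transitivity. Hence $S_{n'+1}(\nu)<0$.

If $I(\cK')$ were empty, this would give $S_d(\nu)<0$. The same argument for $-X$ would give $S_d(\nu)>0$. So $n'\in I(\cK')\subset I(\cK)\cap I$, and \eqref{e.mono} concludes.
\end{proof}

\section{Analysis of the singularities}

In this section $X$ is as in Theorem \ref{t.1}. For another field $Z\in\cU$, we define $a_Z(\sigma)$ and $b_Z(\sigma)$ using $\La(Z)$. Local strong manifolds of $\sigma$ depend continuously on the field, among the fields that vanish at $\sigma$. Escaping is an open condition, since it says that a compact sphere in the local manifold misses $\La(Z)$.

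\subsection{The strong manifolds that meet $\La$}

\begin{lemm}\label{l.exist}
If $Z\in\cU$ and $\La(Z)$ is singular and transitive, then $a_Z(\sigma)$ and $b_Z(\sigma)$ exist and satisfy \eqref{e.ab} at every singularity $\sigma\in\La(Z)$.
\end{lemm}

\begin{proof}
Let $s$ be the number of negative exponents at $\sigma$. Theorem \ref{t.closing} gives $Z_m\to Z$, equal to $Z$ near $\sigma$, with hyperbolic periodic orbits in $U$. Perturb further so that $\sigma$ remains a zero, with derivative $DZ(\sigma)+\varepsilon_m\mathrm{Id}$ for a very small $\varepsilon_m>0$.

Now $\sigma$ is hyperbolic of stable index $s$, and $\La(Z_m)\neq\{\sigma\}$ is chain transitive. Hence $1\le s\le d-1$, and $\La(Z_m)$ meets the boundary of the local manifold $W^{\le s}(\sigma)$ of a fixed small size. In the limit, $W^{\le s}(\sigma)$ does not escape for $Z$. Reversing time gives the statement on $b_Z(\sigma)$.
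\end{proof}

\begin{lemm}\label{l.cone}
If $W^{>i}(\sigma)$ exists and $\La_\PP$ contains a line of $E^{>i}_\sigma$, then $W^{>i}(\sigma)$ does not escape.
\end{lemm}

\begin{proof}
Choose $\kappa$ with $\max(0,\la_i)<\kappa<\la_{i+1}$. On a small ball around $\sigma$, a cone field around $E^{>i}$ is preserved by $D\phi^1$, and its vectors are expanded by at least $e^\kappa$ in an adapted norm. There are regular points $x_k\to\sigma$ in $\La$ with $X(x_k)$ in the cone.

The speed grows exponentially along the orbit of $x_k$, so this orbit leaves the ball at a first integer time $N_k\to\infty$. Integrating the speed gives
$$d(\phi^{N_k-j}x_k,x_k)\le Ce^{-\kappa j}\qquad(0\le j\le N_k).$$
A limit $q$ of the points $\phi^{N_k}x_k$ lies in $\La\setminus\{\sigma\}$ and satisfies $d(\phi^{-j}q,\sigma)\le Ce^{-\kappa j}$. So $q\in W^{>i}(\sigma)$.
\end{proof}

\subsection{Lines over a singularity}

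Let $A=DX(\sigma)$ and $\la^\pm(u)=\lim_{t\to\pm\infty}\frac1t\log\|e^{tA}u\|$. Suppose that there are gaps at $p$ and at $q$, with $p\le q$. A \emph{bridge of type $(p,q)$} is a line $\RR(v+w)$ with $0\ne v\in E^{\le p}$ and $0\ne w\in E^{>q}$.

\begin{lemm}\label{l.lines}
Let $\cK$ be a compact invariant set containing $L=\RR u\subset T_\sigma M$, and let $n\in I(\cK)$.
\begin{enumerate}
\item The exponents of $\psi^t$ at $L$, as $t\to\pm\infty$, are $\la_1,\dots,\la_d$ with one copy of $\la^\pm(u)$ deleted.
\item If there is a gap at $q>n$ and $u\notin E^{\le q}$, there is a gap at $n$. If there is a gap at $p\le n$ and $u\notin E^{>p}$, there is a gap at $n+1$.
\item If $L$ is a bridge of type $(p,q)$, then $n\notin[p,q-1]$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Complete $u$ to a basis whose forward growth rates are $\la_1,\dots,\la_d$. The other vectors project to a basis of $T_\sigma M/L$, and projection does not increase the rates. The determinant of $\psi^t$ has rate $\operatorname{tr}A-\la^+(u)$, so none of the rates decreases. Negative times are treated in the same way.

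(2) By domination, in each time direction the first bundle carries the $n$ smallest exponents, and these are strictly smaller than the others. In the first case, the forward exponents of ranks $n$ and $n+1$ are $\la_n$ and $\la_{n+1}$. In the second case, the backward ones are $\la_{n+1}$ and $\la_{n+2}$.

(3) Suppose that $p\le n<q$. Let $e\neq0$ be the class of $v$ in $T_\sigma M/L$, which is also the class of $-w$. Then
$$\|\psi^te\|\le\min(\|e^{tA}v\|,\|e^{tA}w\|).$$
So the forward exponent of $e$ is at most $\la_p\le\la_n$, and $e$ lies in the first bundle. Its backward exponent is therefore at most $\la_{n+1}\le\la_q$. But the same inequality shows that it is at least $\la_{q+1}>\la_q$.
\end{proof}

The lifted orbits of points of $\La$ in $W^{>b(\sigma)}(\sigma)$ and in $W^{\le a(\sigma)}(\sigma)$ accumulate on lines of $E^{>b(\sigma)}$ and of $E^{\le a(\sigma)}$. So item 2 gives, for $n\in I$,
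\begin{equation}\label{e.gaps}
n<b(\sigma)\Rightarrow\text{gap at }n,\qquad n\ge a(\sigma)\Rightarrow\text{gap at }n+1 .
\end{equation}
Consequently, for $n\in I$,
\begin{equation}\label{e.types}
\sigma\text{ has type }s\iff n<a(\sigma),\qquad\sigma\text{ has type }u\iff n\ge b(\sigma).
\end{equation}

\subsection{Singularities of opposite types}

\begin{lemm}\label{l.isolated}
Let $Z$ be robustly transitive in $U$, and let $\Gamma\subset\La(Z)$ be a regular orbit from a singularity $\sigma_2$ to a singularity $\sigma_1$. Then there is no $n$ such that $W^{\le n}(\sigma_2)$ and $W^{>n+1}(\sigma_1)$ both exist and escape.
\end{lemm}

\begin{proof}
Suppose that there is such an $n$. At $\sigma_2$ choose $\kappa$ with $\la_n<\kappa<\min(0,\la_{n+1})$, a chart centered at $\sigma_2$, and an adapted norm $\max(\|v^{\le n}\|,\|v^{>n}\|)$. On a small ball $V$, the map $D\phi^{-1}$ sends the cone $C=\{\|v^{>n}\|\le\|v^{\le n}\|\}$ strictly into itself and expands its vectors by at least $e^{-\kappa}>1$. The same holds for $\phi^{-1}$ acting on differences of points of $V$.

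Fix $z\in\Gamma$. Consider the vectors at $z$ whose backward iterates never enter $C$ once the orbit of $z$ has settled in $V$. They form a subspace $F$ of dimension $d-n$. It contains $Z(z)$, because $Z$ is bounded. In the same way, forward iteration towards $\sigma_1$ defines a subspace $E$ of dimension $n+1$ that contains $Z(z)$. A small perturbation near $z$ that preserves $\Gamma$ makes $E\cap F=\RR Z(z)$. The two manifolds still escape.

An orbit whose $\omega$-limit set is $\La(Z)$ is not periodic. So it crosses a transversal at $z$ in points $z_k\to z$ with $z_k\ne z$. Let $v$ be a limit of the normalized differences $z_k-z$. It is transverse to the flow, so it is not in $E\cap F$. Reversing time if necessary, assume that $v\notin F$.

For a large $t_0$ and all large $k$, the difference $\phi^{-t_0}z_k-\phi^{-t_0}z$ lies in $C$. Under further backward iteration it stays in $C$ and grows, until the orbit of $z_k$ leaves $V$ at a point $q_k$. The number of iterates needed tends to infinity, and the backward orbit of $z$ tends to $\sigma_2$. Hence a limit $q$ of the $q_k$ satisfies
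$$q\in\La(Z)\setminus\{\sigma_2\},\qquad\|\phi^jq\|\le e^{\kappa j}\|q\|\quad(j\ge0).$$
So $q\in W^{\le n}(\sigma_2)$, and this manifold does not escape.
\end{proof}

\subsection{Periodic orbits that cross bridges}

\begin{prop}\label{p.bridges}
Let $\sigma_1,\sigma_2\in\La$ be singularities. Assume that $\sigma_1=\sigma_2$ or that $X$ is robustly transitive. Let $Z_m\to X$ be fields, each equal to $X$ near $\Sing(X)$, with $\La(Z_m)$ singular and transitive. Suppose that $a_{Z_m}(\sigma_1)\le a'$ and $b_{Z_m}(\sigma_2)\ge b'$ for all $m$.

Then, along a subsequence, there are fields $Y_m$, as close to $Z_m$ as we wish, with periodic orbits in $U$ whose lifts converge to a set $\cK$ such that
$$I(\cK)\cap[a',b'-1]=\emptyset .$$
Any given singularity of $X$ is a singularity of $Y_m$ for large $m$.
\end{prop}

\begin{proof}
We may assume that $a_{Z_m}(\sigma_1)=a'$ and $b_{Z_m}(\sigma_2)=b'$ for all $m$.

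\emph{Step 1: a cycle.} By transitivity and Lemma \ref{l.connect}, a perturbation $Z'_m$ of $Z_m$ has an orbit $\Gamma\subset W^{>b'}(\sigma_2)\cap W^{\le a'}(\sigma_1)$ in $U$. If $\sigma_1=\sigma_2$, this loop is our cycle.

Otherwise $\La(Z'_m)$ is transitive, and we put $q=b_{Z'_m}(\sigma_1)$ and $p=a_{Z'_m}(\sigma_2)$. We may assume that $p$ and $q$ do not depend on $m$. Points of $W^{>q}(\sigma_1)$ and of $W^{\le p}(\sigma_2)$ are not on $\Gamma$. So Lemma \ref{l.connect}, with $F=\overline\Gamma$, joins these two manifolds and keeps $\Gamma$. This is our cycle.

\emph{Step 2: passages.} Let $\sigma$ be a singularity of the cycle, entered along $W^{\le i}(\sigma)$ and left along $W^{>j}(\sigma)$. In a chart, replace the field by its linear part $A=DX(\sigma)$ on the ball of radius $r$, with a cut-off in the ball of radius $2r$. The $C^1$ size of this change tends to $0$ with $r$, and the strong manifolds converge.

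Follow the new strong manifolds from points close to the cycle into the linear region. We reach nonzero points $v_0\in E^{\le i}$ and $w_0\in E^{>j}$, which we take so small that the orbit segments
$$t\longmapsto e^{tA}v_0+e^{(t-\tau)A}w_0,\qquad0\le t\le\tau,$$
stay in that region. Their endpoints tend to $v_0$ and $w_0$ as $\tau\to\infty$. Extend them at both ends, and let $r\to0$ with $\tau$ large in terms of $r$. This gives passages near $\sigma$.

The velocity along such a segment has one component in $E^{\le i}$ and one in $E^{>j}$. The first is the larger at $t=0$, and the second is the larger at $t=\tau$. So their norms agree at some time. As $r\to0$, the corresponding directions accumulate on a bridge of type $(i,j)$ at $\sigma$.

Close the cycle by Lemma \ref{l.cycle}, and choose $r=r_m$ very small. This defines $Y_m$ and its periodic orbit. The assertion on the singularities holds because $r_m\to0$ and all the other perturbations avoid $\Sing(X)$.

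\emph{Step 3: the indices.} If $\sigma_1=\sigma_2$, then $\cK$ contains a bridge of type $(a',b')$, and Lemma \ref{l.lines} concludes. Otherwise $\cK$ contains a bridge of type $(a',q)$ at $\sigma_1$ and one of type $(p,b')$ at $\sigma_2$.

Suppose that $n\in I(\cK)\cap[a',b'-1]$. By Lemma \ref{l.lines}, we have $q\le n<p$, there is a gap at $n+1$ for $\sigma_1$, and there is a gap at $n$ for $\sigma_2$. By the definition of $p$ and $q$, both $W^{>n+1}(\sigma_1)$ and $W^{\le n}(\sigma_2)$ exist and escape for $Z'_m$. Since $\Gamma$ goes from $\sigma_2$ to $\sigma_1$, this contradicts Lemma \ref{l.isolated}.
\end{proof}

\section{Proofs of the main theorems}

We treat the first bundle. The last one is handled by passing to $-X$.

Let $\cK\supset\La_\PP$ be a compact invariant set, made of $\La_\PP$ and of lines over singularities of $\La$. Let $n\in I(\cK)$, with first bundle $\cN^1$. The cocycle $\log(h^t_\theta|\det\psi^t|_{\cN^1}|)$ is continuous and additive. So $\cN^1$ contracts volume with weight $\theta$ if and only if this cocycle has negative average for every ergodic measure on $\cK$. There are two kinds of such measures.
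\begin{itemize}
\item For the lift of a regular measure $\mu$, the factor $h_\theta^t$ contributes $0$, by recurrence. The average is $\chi_1+\dots+\chi_n$. It is negative if $S_{n+1}(\mu)<0$.
\item Any other ergodic measure is carried by the lines of one Lyapunov space of one singularity $\sigma$, of exponent $\la$. By Lemma \ref{l.lines}, the average is
\begin{equation}\label{e.average}
\la_1+\dots+\la_{n+1}-\min(\la,\la_{n+1})+\theta(\sigma)\la .
\end{equation}
If the measure is carried by $\La_\PP$, Lemma \ref{l.cone} gives $\la\le\la_{b(\sigma)+1}$.
\end{itemize}
If $\theta(\sigma)=0$ and $\la_{n+1}<0$, then \eqref{e.average} is a sum of $n$ negative numbers. If $\theta(\sigma)=1$, it equals
\begin{equation}\label{e.one}
\la_1+\dots+\la_n+\max(\la,\la_{n+1}).
\end{equation}

\subsection{Volume hyperbolicity over the lift}

\begin{proof}[Proof of Theorem \ref{t.1}]
Theorem \ref{t.closing} and Proposition \ref{p.core} give $I\neq\emptyset$. Put $n=\min I$. For a regular ergodic measure $\mu$, the same two results and \eqref{e.mono} give $S_{n+1}(\mu)<0$.

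Let $\sigma\in\La$ be a singularity. Call a value of $\theta(\sigma)$ \emph{good} if \eqref{e.average} is negative for all ergodic measures of $\La_\PP$ over $\sigma$. If $\la_{n+1}<0$, the value $0$ is good.

Suppose that $\la_{n+1}\ge0$. Then $n\ge a(\sigma)$, by \eqref{e.ab}. Apply Proposition \ref{p.bridges} with $Z_m=X$ and $\sigma_1=\sigma_2=\sigma$, and then Proposition \ref{p.core} with $\nu=\delta_\sigma$. We get an index $n'\in I\setminus[a(\sigma),b(\sigma)-1]$ such that $\la_1+\dots+\la_{n'+1}<0$. Necessarily $n'\ge n$ and $n'\ge b(\sigma)$. So $\max(\la,\la_{n+1})\le\la_{n'+1}$. The exponents $\la_{n+1},\dots,\la_{n'}$ are nonnegative, so \eqref{e.one} is at most $\la_1+\dots+\la_{n'+1}<0$. Thus the value $1$ is good.

It remains to patch these values, since there may be infinitely many singularities. A good value at $\sigma$ gives a strict contraction, at some fixed time, over the compact set $\La_\PP\cap\PP T_\sigma M$. By continuity and the compactness of $\La_\PP$, it is also good at all nearby singularities of $\La$. The good values at a singularity form an interval, because \eqref{e.average} is affine in $\theta(\sigma)$. A partition of unity therefore gives a weight that is good at every singularity.
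\end{proof}

\subsection{Singular domination}

\begin{proof}[Proof of Theorem \ref{t.2}]
Choose singularities with $a(\sigma_1)=a$ and $b(\sigma_2)=b$, and let $\sigma\in\La$ be any singularity. Apply Proposition \ref{p.bridges} with $Z_m=X$, and then Proposition \ref{p.core} with $\nu=\delta_\sigma$. We obtain $J\ne\emptyset$ and, by \eqref{e.mono},
\begin{equation}\label{e.trace}
S_{n+1}(\delta_\sigma)<0\qquad\text{for }n=\min J .
\end{equation}
By \eqref{e.types}, each index in $J$ is singular dominated, with the stated types.

Conversely, suppose that $n\in[a,b-1]$ is singular dominated. By \eqref{e.types}, $\sigma_1$ has type $u$ and $\sigma_2$ has type $s$. Lemma \ref{l.connect} creates an orbit from $\sigma_2$ to $\sigma_1$, by a perturbation so small that the two strong manifolds still escape. This contradicts Lemma \ref{l.isolated}.

Next let $n\in I(B)$. Each $\PP E^c_\sigma$ contains a bridge of type $(a(\sigma),b(\sigma))$. By Lemma \ref{l.lines} and \eqref{e.types}, $n$ is singular dominated, so $n\in J$.

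For the other inclusion, put $E^{>0}=E^{\le d}=T_\sigma M$ and
$$B^+=\La_\PP\cup\bigcup_\sigma\PP\big(E_\sigma^{>n^-}\cap E_\sigma^{\le n^++1}\big)\supset B .$$
By \eqref{e.gaps} these spaces exist at every singularity of $\La$. They depend continuously on $\sigma$, so $B^+$ is compact.

Let $n\in J$, and let $L$ be one of the added lines. If $n<a$, then $L\subset E^{>n}$ and $\cN_L=E^{\le n}\oplus(E^{>n}/L)$. If $n\ge b$, then $L\subset E^{\le n+1}$ and $\cN_L=(E^{\le n+1}/L)\oplus E^{>n+1}$. Passing to a quotient does not increase the norm of a linear map or of its inverse. The spectral gaps are uniform in $\sigma$, by compactness. So these splittings are dominated, and $J\subset I(B^+)\subset I(B)$.
\end{proof}

\subsection{Volume hyperbolicity over the extended set}

We now need to close a measure while keeping given separatrices in the maximal invariant set.

\begin{lemm}\label{l.free}
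Let $X$ be robustly transitive, and let $\mu$ be a regular ergodic measure on $\La$. Let $y^s\in W^{\le i}(\sigma_1)\cap\La$ and $y^u\in W^{>j}(\sigma_2)\cap\La$ satisfy $y^s\notin\alpha(y^s)$ and $y^u\notin\omega(y^u)$. Either point may be absent. Then there are $Z_m\to X$, each equal to $X$ near $\Sing(X)$, with hyperbolic periodic orbits in $U$ whose measures converge to $\mu$, and for which the given manifolds do not escape.
\end{lemm}

\begin{proof}
Let $F_s$ and $F_u$ be the closures of the orbits of $y^s$ and $y^u$, empty if the point is absent. Let $F_\mu=\supp\mu$. Call $y^s$ \emph{bad} if $F_\mu\subset F_s$, and likewise for $y^u$. If neither point is bad, then $F_\mu\not\subset F_s\cup F_u$, because $F_\mu$ has a dense orbit. Theorem \ref{t.closing} with $F=F_s\cup F_u$ then concludes. So it is enough to remove one bad point by an arbitrarily small perturbation that avoids $F_\mu$, the singularities and the orbit closure of the other point.

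Suppose that $y^s$ is bad. A $\mu$-typical point is regular and recurrent, so $F_\mu\subset\alpha(y^s)$. Hence $y^s\notin F_\mu$. Suppose in addition that $y^s\in F_u$. The two points have different orbits, since $\alpha(y^s)\neq\{\sigma_2\}$. So $y^s\in\omega(y^u)$, and $y^u$ is bad too. Moreover $y^u\notin F_s$, for otherwise $y^u\in\alpha(y^s)\subset\omega(y^u)$. Up to reversing time, we may therefore assume that $y^s$ is bad and that $y^s\notin F_\mu\cup F_u$.

Take $x$ with $\alpha(x)=\omega(x)=\La$. It is not in $F_s$, since this would give $\alpha(y^s)=\La$. Likewise it is not in $F_u$. Theorem \ref{t.closing} creates a hyperbolic periodic orbit $Q\not\subset F_s\cup F_u$, by a perturbation that avoids $F_s\cup F_u\supset F_\mu$.

The new maximal invariant set is transitive, and contains a point $z\in W^u(Q)\setminus Q$. We have $z\notin F_\mu\cup F_u$, since this set is compact, invariant and does not contain $Q$. Lemma \ref{l.connect}, with $F=F_\mu\cup F_u$, joins $z$ to $y^s$. Replace $y^s$ by a point of the new orbit. It lies in $W^{\le i}(\sigma_1)$ and its $\alpha$-limit set is $Q\ne F_\mu$. So it is neither recurrent nor bad.
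\end{proof}

\begin{proof}[Proof of Theorem \ref{t.3}]
We work over the compact set $B^+\supset B$. Let $n=\min J$.

Suppose first that the first bundle is not $\cN^c$, that is, $n<a$. Then $n=\min I$, so $S_{n+1}(\mu)<0$ for every regular ergodic $\mu$, by the proof of Theorem \ref{t.1}. At each singularity $\la_{n+1}<0$, by \eqref{e.ab}. Hence the weight $0$ works.

Suppose now that $n=n^+\ge b$, and take the weight $1$. Every ergodic measure of $B^+$ over a singularity $\sigma$ has $\la\le\la_{n+1}$. So \eqref{e.one} equals $S_{n+1}(\delta_\sigma)$, which is negative by \eqref{e.trace}.

It remains to prove that $S_{n+1}(\mu)<0$ for every regular ergodic $\mu$. If $I=J$ this is already known. Otherwise let $i^-$ and $i^+$ be the least and the greatest elements of $I\cap[a,b-1]$. Take $\sigma_1$ and $\sigma_2$ with $a(\sigma_1)=a$ and $b(\sigma_2)=b$. We claim that there are $Z_m\to X$ as in Lemma \ref{l.free} with
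$$a_{Z_m}(\sigma_1)\le i^-,\qquad b_{Z_m}(\sigma_2)\ge i^++1 .$$

If $\la_{i^-+1}(\sigma_1)\ge0$, the first inequality is automatic, by Lemma \ref{l.exist}. If $\la_{i^-+1}(\sigma_1)<0$, then $W^{\le i^-}(\sigma_1)$ exists by \eqref{e.gaps}. It contains a point $y^s\in\La\setminus\{\sigma_1\}$, because $a\le i^-$. As there is no recurrent separatrix, $y^s\notin\alpha(y^s)$.

Likewise the second inequality is automatic if $\la_{i^++1}(\sigma_2)\le0$. Otherwise there is a point $y^u\in W^{>i^++1}(\sigma_2)\cap\La$ with $y^u\notin\omega(y^u)$. Lemma \ref{l.free} now proves the claim.

Apply Proposition \ref{p.bridges}, with $Y_m$ so close to $Z_m$ that the hyperbolic periodic orbits approximating $\mu$ persist and still approximate $\mu$. Let $K_m$ be the union of such an orbit and the orbit given by that proposition. Proposition \ref{p.core} gives an index $n'\in I\setminus[i^-,i^+]=J$ with $S_{n'+1}(\mu)<0$. Since $n\le n'$, \eqref{e.mono} finishes the proof.
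\end{proof}

\begin{rema}
A generic robustly transitive $X$ has no recurrent separatrix. The closure of the lifts of the hyperbolic periodic orbits in $U$ is lower semicontinuous in the field, hence continuous at generic $X$. At such an $X$, the set $\cK$ of Proposition \ref{p.bridges} lies in $\La_\PP$, since its periodic orbits can be made hyperbolic. So $I=J$. On the other hand, the index of a recurrent separatrix belongs to $I\cap[a,b-1]$, by \eqref{e.ab}.
\end{rema}

\end{document}
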